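\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{Upper limit on residual heat conduction in UPd$_2$Al$_3$
and other superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive an upper limit on the residual linear term in the thermal
conductivity of a superconductor,
$\kappa_0/T\le(\pi k_B^2/3\hbar)Mn_i\xi^2$. Here $n_i$ is the impurity
density, $M$ the number of scattering channels per impurity and $\xi$ the
largest value of $\hbar|v|/|\Delta|$ on the Fermi surface. The limit is exact
within quasiclassical $T$-matrix theory with all ladder vertex corrections.
It holds for any Fermi surface, gap anisotropy and impurity potential,
provided symmetry keeps the quasiparticles spin degenerate, and its constant
is optimal. With the published intercept and scattering rate of
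UPd$_2$Al$_3$ and a uniform Fermi speed, the mean gap seen by the heat
carriers must be below $k_BT_c$. Every gap that is nowhere smaller than the
BCS value then falls short of the measured intercept by a factor of at least
three.
\end{abstract}

\maketitle

The thermal conductivity $\kappa$ of the heavy fermion superconductor
UPd$_2$Al$_3$ keeps a linear term $\kappa_0$ as $T\to0$. Chiao {\it et
al.}~\cite{Chiao} found it to be about one tenth of the normal state value
$\kappa_N$. They showed that three model gaps with a line of nodes give this
magnitude when the impurities scatter resonantly~\cite{Resonant,Norman}. Later
measurements in a rotating field favoured horizontal line nodes, with
$\Delta\propto\cos k_zc$~\cite{Watanabe} or $\cos2k_zc$~\cite{Won}. It is well
established that line nodes imposed by symmetry give an intercept which
survives in the dilute limit~\cite{Lee,Graf,Durst}. The reverse inference is
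less secure. In the work closest to ours, Mishra {\it et al.}~\cite{Mishra}
showed for two-band models that a nodeless gap also gives a linear term once
its impurity band reaches the Fermi level. Impurities of finite size bring
further resonances and vertex corrections~\cite{Lofwander,Sauls}.

Each of these calculations starts from a chosen gap and a chosen impurity. In
this paper, we determine what an intercept implies when neither is known. The
answer is a sharp inequality which, to our knowledge, has not been given
before.

We use the quasiclassical self-consistent $T$-matrix
theory~\cite{Graf,Sauls}, with $\hbar=k_B=1$. Let
$\int_k=\int dS/(8\pi^3|{\bf v}_k|)$ run over all sheets of the Fermi surface,
so that $N=\int_k1$ is the density of states per spin. The $4\times4$ Nambu
Hamiltonian is $\epsilon\tau_3+D_k$. The Hermitian gap matrix $D_k$
anticommutes with $\tau_3$ and obeys $D_k^2=|\Delta_k|^2$, as it does for every
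singlet or unitary triplet state. It is the order parameter of the impure
sample, and no pairing interaction is assumed.

An impurity with $M$ orbital channels has a Hermitian potential $V_{kk'}$ of
rank at most $4M$. Thus $M=1$ for a point defect, and $M=(l+1)^2$ if all
partial waves up to $l$ scatter. The potential may be anisotropic, interband or
magnetic, and may include a local change of the gap. A bar denotes the average
over impurity types and orientations, and $M$ stands for its mean if it varies.
At energy $E$ the retarded functions satisfy
\begin{gather}
G_k=(E-\epsilon\tau_3-D_k-\Sigma_k)^{-1},\qquad g_k=\int d\epsilon\,G_k,
\nonumber\\
t=(V^{-1}-g)^{-1},\qquad \Sigma_k=n_i\overline{t_{kk}}.
\label{scf}
\end{gather}
The $\epsilon$ integral has symmetric limits, and in $t$ the operator $g$ is
projected on the range of $V$. The damping and spectral matrices are
$\gamma=i(\Sigma-\Sigma^\dagger)/2$ and
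$a=i(g-g^\dagger)/2=\int d\epsilon\,G\gamma G^\dagger$. Since $V$ is
Hermitian, they obey the optical theorem in both its forms,
\begin{equation}
\gamma_k=n_i\int_{k'}\overline{t_{kk'}a_{k'}(t_{kk'})^\dagger}
        =n_i\int_{k'}\overline{(t_{k'k})^\dagger a_{k'}t_{k'k}} .
\label{optical}
\end{equation}

Let $v$ be the component of the Fermi velocity along the heat current and
$n_F$ the Fermi function. Then
\begin{gather}
\kappa=\frac1T\int dE\,E^2\Big(-\frac{\partial n_F}{\partial E}\Big)\sigma(E),
\qquad \sigma=\int_k\sigma_k,\qquad
\sigma_k=\frac{v}{4\pi}\Tr\tau_3\rho_k,
\label{kubo}\\
\rho_k=\int d\epsilon\,G_k(v\tau_3+\Lambda_k)G_k^\dagger,\qquad
\Lambda_k=n_i\int_{k'}\overline{t_{kk'}\rho_{k'}(t_{kk'})^\dagger},
\label{ladder}
\end{gather}
so that $\kappa_0/T=\pi^2\sigma(0)/3$. The Hermitian matrix $\Lambda$ is the
sum of the ladder corrections. The retarded-retarded ladder is absent because
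$G\tau_3G=\partial G/\partial\epsilon$ integrates to zero. Reading $v$ as the
whole vector, and products of vectors as scalar products, gives the sum of the
three principal conductivities. Our bounds hold in either reading.

We consider any bounded solution of these equations in which the
quasiparticles are damped, $\gamma_k>0$. Parts of the Fermi surface with no
states at energy $E$ ($\gamma_k=a_k=0$) carry no heat and are left out. We also
require that $G$ have one of two symmetries.

(a) It consists of two copies of the same $2\times2$ matrix. This covers every
singlet gap, real or complex, when the impurity ensemble is invariant under spin
rotations. It also covers triplet gaps with a fixed ${\bf d}$ axis and
spin-independent impurities.

(b) It is invariant, up to a gauge transformation, under the product $\Theta$
of time reversal and inversion. That is, $\Theta$ is antiunitary, commutes with
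$\tau_3$, and satisfies $\Theta^2=-1$ and $\Theta G\Theta^{-1}=G^\dagger$. This
allows either parity and any spin-orbit coupling.

The normal state fixes the scale of the result. There $g=-i\pi$, and the mean
scattering rate $\Gamma=1/2\tau$ is given by
\begin{equation}
N\Gamma=\frac14\int_k\Tr\gamma_k
=\frac{n_i}{4\pi}\overline{\sum_m\sin^2\delta_m}\le\frac{Mn_i}{\pi},
\label{normal}
\end{equation}
where the sum runs over the $4M$ eigenphases of $t$. Equality holds for
resonant scattering, $\delta_m=\pi/2$. We define the mean free path $\ell$ by
$N\Gamma=S/(16\pi^3\ell)$, where $S$ is the area of the Fermi surface. The
transport mean free path is defined by $\sigma_N=S\ell_{\rm tr}/4\pi^3$, with
$\sigma_N$ summed over the three directions.

We now come to the superconducting state. Put
$\omega_k=(|\Delta_k|^2-E^2)^{1/2}$ where $|\Delta_k|>|E|$, and $\omega_k=0$
elsewhere. Our main result is that {\it at every energy, for gaps with or
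without nodes,}
\begin{equation}
\left(\int_k|\sigma_k|\,\frac{\omega_k}{|v|}\right)^{2}
\le\frac{Mn_i}{\pi}\,\sigma .
\label{main}
\end{equation}
Below the minimum gap $\Delta_{\min}$ the left side is at least
$\sigma^2\min_k(\omega_k^2/v^2)$. Hence
$\sigma(E)\le(Mn_i/\pi)\max_k(v^2/\omega_k^2)$ throughout the impurity band.
At $E=0$, in ordinary units,
\begin{equation}
\frac{\kappa_0}{T}\le\frac{\pi k_B^2}{3\hbar}\,Mn_i\,\xi^2,\qquad
\xi=\max_k\frac{\hbar|v|}{|\Delta_k|}.
\label{ceiling}
\end{equation}
The gap in this formula is the order parameter itself. The renormalized gap,
which includes the anomalous self-energy, is free to vanish.

The proof has four steps. We express the conductivity twice through one
operator $Z$, once quadratically and once linearly, and compare the two
expressions using the finite rank of $t$.

The first step is to choose a basis at each $k$. Write
$G=-(\epsilon+L)^{-1}\tau_3$ with $L=\tau_3(D+\Sigma-E)$, and note that
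\begin{equation}
\tau_3L-L^\dagger\tau_3=-2i\gamma .
\label{diss}
\end{equation}
Taking the expectation value in an eigenvector shows that $L$ has no real
eigenvalue. There is therefore a matrix $e$ with
$e^{-1}Le=\lambda={\rm diag}(\lambda_+,\lambda_-)$, where the spectra of
$\lambda_+$ and $\lambda_-$ lie in the lower and upper half planes,
respectively. Let $s={\rm diag}(1,-1)$ in the same blocks, and put
$f^\dagger=e^{-1}\tau_3$. Then $G=-e(\epsilon+\lambda)^{-1}f^\dagger$. Since
$\int d\epsilon\,(\epsilon+\lambda)^{-1}=i\pi s$, we have
$g=-i\pi esf^\dagger$. For any Hermitian $J$,
\begin{equation}
\int d\epsilon\,GJG^\dagger=\pi e\,x_J\,e^\dagger,\qquad
x_J=\frac1\pi\int d\epsilon\,(\epsilon+\lambda)^{-1}f^\dagger Jf\,
(\epsilon+\lambda^\dagger)^{-1}.
\end{equation}
The Hermitian matrix $x_J$ is block diagonal, because in an off-diagonal block
all poles lie on one side of the real axis. Evaluating
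$(\epsilon+\lambda)(\cdots)-(\cdots)(\epsilon+\lambda^\dagger)$ under the
integral gives
\begin{equation}
\lambda x_J-x_J\lambda^\dagger=-i\{s,f^\dagger Jf\}.
\label{lyap}
\end{equation}
The two blocks of $x_J$ play the role of the two distribution functions in
Eschrig's formulation of the transport equations~\cite{Eschrig}.

Since $x_\gamma>0$, we may replace $e$ by $ex_\gamma^{1/2}$, after which
$x_\gamma=1$ and $a=\pi ee^\dagger$. From $g$ we also have
$a=(\pi/2)(esf^\dagger+fse^\dagger)$. The Hermitian matrix
$\eta=f^\dagger\tau_3f=e^{-1}f$ therefore obeys $\{s,\eta\}=2$, which means that
\begin{equation}
\eta=\begin{pmatrix}1&b\\ b^\dagger&-1\end{pmatrix},\qquad
\eta^2=\begin{pmatrix}1+bb^\dagger&0\\0&1+b^\dagger b\end{pmatrix}.
\end{equation}
All blocks are $2\times2$, because $\eta$ has the same signature as $\tau_3$.

Now $e^\dagger\tau_3e=\eta^{-1}$, so $a\tau_3=\pi e\eta^{-1}e^{-1}$. Its
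eigenvalues are $\pm\pi(1+b_j^2)^{-1/2}$, where $b_1,b_2$ are the singular
values of $b$. These eigenvalues are doubly degenerate. This is immediate in
case (a). In case (b) it is Kramers' theorem, since $\Theta$ commutes with
$a\tau_3$. Thus $b_1=b_2$, and $\eta^2=c^{-2}$ for a number $0<c_k\le1$. We
conclude that
\begin{equation}
a=\pi ee^\dagger=\pi c^2ff^\dagger,\qquad
e^\dagger\tau_3e=c^2\eta,\qquad f^\dagger\tau_3f=\eta,\qquad
f^\dagger\tau_3e=1 .
\label{frame}
\end{equation}

The second step gives the quadratic expression. Let $x=x_J$ with
$J=v\tau_3+\Lambda$, so that $\rho=\pi exe^\dagger$. By Eqs.~(\ref{kubo}) and
(\ref{frame}),
\begin{equation}
\sigma_k=\tfrac14\,vc^2\Tr sx .
\label{current}
\end{equation}
Put $h=is(\lambda-\lambda^\dagger)/2$. Equation (\ref{lyap}) with $J=\gamma$
shows that $h$ is the block-diagonal part of $f^\dagger\gamma f$. Placing
Eq.~(\ref{diss}) between $e^\dagger$ and $e$ shows that $c^2h$ is the
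block-diagonal part of $e^\dagger\gamma e$. We multiply Eq.~(\ref{lyap}) for $x$
by $ic^2sx/2$ and take the trace, which gives
\begin{equation}
4\sigma_k=c^2\Tr x^2h-c^2\Tr xf^\dagger\Lambda f .
\label{balance}
\end{equation}

For each impurity, define an operator on the Fermi surface by the kernel
${\cal T}_{kk'}=c_kf_k^\dagger t_{kk'}e_{k'}$. Its rank is at most $4M$.
Equations (\ref{optical}), (\ref{ladder}) and (\ref{frame}) give
\begin{equation}
c^2f^\dagger\gamma f=\pi n_i\overline{({\cal TT}^\dagger)_{kk}},\quad
e^\dagger\gamma e=\pi n_i\overline{({\cal T}^\dagger{\cal T})_{kk}},\quad
c^2f^\dagger\Lambda f=\pi n_i\overline{({\cal T}x{\cal T}^\dagger)_{kk}},
\end{equation}
where $x$ acts by multiplication. In Eq.~(\ref{balance}) we may replace $c^2h$
by the mean of the first two expressions. Write $\tr=\int_k\Tr$ and
$\|Z\|^2=\tr Z^\dagger Z$. Integration over $k$ then yields
\begin{equation}
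\sigma=\frac{\pi n_i}{8}\,
\overline{\tr\big(x^2{\cal TT}^\dagger+x^2{\cal T}^\dagger{\cal T}
-2x{\cal T}x{\cal T}^\dagger\big)}
=\frac{\pi n_i}{8}\,\overline{\|Z\|^2},\qquad Z=[x,{\cal T}].
\label{quadratic}
\end{equation}
This is a matrix version of the entropy production formula of Boltzmann
theory~\cite{Ziman}. Its commutator form is familiar from Lindblad's dissipation
function~\cite{Lindblad}.

The third step gives the linear expression, and this is where the gap enters.
Let $B=f^\dagger(D-E)e$. The matrix $B+f^\dagger\Sigma e=\lambda$ is block
diagonal. The off-diagonal blocks of
$n_i\overline{Z_{kk}}=c[x,f^\dagger\Sigma e]$ are therefore those of $-c[x,B]$.

Suppose that $\omega_k>0$, and split the columns of the two bases as
$e=(e_+,e_-)$ and $f=(f_+,f_-)$. By Eq.~(\ref{frame}), the matrix
$W=(e_+/c,f_-)$ satisfies $W^\dagger\tau_3W=s$. Inverting gives
$WsW^\dagger=\tau_3$, and so $f_-f_-^\dagger\ge-\tau_3$. The same argument with
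$W=(f_+,e_-/c)$ gives $f_+f_+^\dagger\ge\tau_3$. Since
$(D-E)\tau_3(D-E)=-\omega^2\tau_3$, it follows that
\begin{equation}
(B_{-+})^\dagger B_{-+}\ge\omega^2e_+^\dagger\tau_3e_+=c^2\omega^2,\qquad
(B_{+-})^\dagger B_{+-}\ge-\omega^2e_-^\dagger\tau_3e_-=c^2\omega^2 .
\end{equation}
The matrix
\begin{equation}
u_k=c\,\omega\begin{pmatrix}0&(B_{-+})^{-1}\\-(B_{+-})^{-1}&0\end{pmatrix}
\end{equation}
thus has operator norm at most one. We set $u_k=0$ where $\omega_k=0$. The
blocks of $B$ cancel inside the trace, leaving
\begin{equation}
n_i\Tr u_k\overline{Z_{kk}}=-c\Tr u_k[x,B]=2c^2\omega\Tr sx .
\end{equation}
Let $U$ be multiplication by $(v/|v|)\,{\rm sgn}(\sigma_k)\,u_k$, and by zero
where $v=0$. With Eq.~(\ref{current}) we obtain
\begin{equation}
\int_k|\sigma_k|\frac{\omega_k}{|v|}=\frac{n_i}{8}\,\overline{\tr UZ},
\qquad U^\dagger U\le1,\qquad UU^\dagger\le1 .
\label{linear}
\end{equation}

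The last step uses the rank. Let $P$ and $P'$ be the orthogonal projectors on
the ranges of ${\cal T}$ and ${\cal T}^\dagger$. Then $(1-P)Z(1-P')=0$, so that
$\tr UZ=\tr(UP)(PZ)+\tr(P'U)[(1-P)Z]$. By the Cauchy--Schwarz inequality,
\begin{equation}
|\tr UZ|^2\le\big(\|UP\|^2+\|P'U\|^2\big)\|Z\|^2
\le(\tr P+\tr P')\|Z\|^2\le8M\|Z\|^2 .
\label{rank}
\end{equation}
In the vector reading, $x$, $Z$ and $U$ carry a direction index. It is summed in
every product and squared norm, and these formulas are unchanged. A second use
of the Cauchy--Schwarz inequality, now for the impurity average, gives
$|\overline{\tr UZ}|^2\le8M\,\overline{\|Z\|^2}$. Inserting
Eqs.~(\ref{quadratic}) and (\ref{linear}) proves Eq.~(\ref{main}).

For resonant impurities, Eq.~(\ref{normal}) turns the right side of
Eq.~(\ref{main}) into $N\Gamma\sigma$. We next show that {\it at $E=0$ the same
stronger bound holds for a singlet gap with any mixture of point impurities,
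magnetic or not, whatever their phase shifts.} The Fermi surface is taken to be
inversion symmetric. The impurity spins are classical and randomly oriented, as
in Shiba's theory~\cite{Shiba}.

Apart from a shift of $\epsilon$, the self-energy then consists of a scalar
damping $\gamma$ and a complex constant $A$ added to the gap. Define the real
vectors ${\bf w}=(\gamma,{\rm Re}A,{\rm Im}A)$ and
${\bf\Delta}_k=(0,{\rm Re}\Delta_k,{\rm Im}\Delta_k)$. Put
$\Omega_k=|{\bf w}+{\bf\Delta}_k|$ and
$\hat{\bf g}_k=({\bf w}+{\bf\Delta}_k)/\Omega_k$. By parity $\Lambda=0$, and
Eq.~(\ref{kubo}) reduces to the familiar $\sigma_k=v^2\gamma^2/\Omega_k^3$.
Write the Fermi surface average as
$\langle\hat{\bf g}\rangle=(\nu,{\bf F})$, and let $p=\nu^2+F^2\le1$.

For species $j$, of density $n_j$, the potential in one spin block is given by
$(\pi NV)^{-1}={\rm diag}(C_+,-C_-)$. The other block has $C_+$ and $C_-$
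exchanged, and $C_+=C_-$ for a nonmagnetic impurity. We invert the $2\times2$
matrix in Eq.~(\ref{scf}) and average over the two blocks. This gives
${\bf w}=\sum_j{\bf w}_j$, with
\begin{equation}
{\bf w}_j=\frac{n_j}{\pi N}\,
\frac{(\nu Y,\;X{\bf F})}{X^2+\nu^2(C_+-C_-)^2},\qquad
X=C_+C_-+p,\qquad Y=\tfrac12(C_+^2+C_-^2)+p .
\label{point}
\end{equation}
If $\gamma_j$ is the first component of ${\bf w}_j$, then
\begin{equation}
\frac{\nu w_j^2}{\gamma_j}=\frac{n_j}{\pi N}\,
\frac{\nu^2Y^2+(p-\nu^2)X^2}{Y\,[X^2+\nu^2(C_+-C_-)^2]} .
\end{equation}
At fixed $p$ the last fraction is a ratio of linear functions of $\nu^2$, so it
is largest at an end of the interval $0\le\nu^2\le p$. (It is constant if
$X=0$.) At $\nu^2=p$ it equals $\frac12\sum_\pm p/(C_\pm^2+p)$. At $\nu^2=0$ it
equals $p/Y$, which is no larger by convexity. As $p\le1$, the fraction is at
most $\frac12\sum_\pm(C_\pm^2+1)^{-1}=\frac12\sum_\pm\sin^2\delta_\pm$. Hence
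$\nu w_j^2/\gamma_j\le\Gamma_j$, the normal state rate of species $j$.

It follows that $w^2\le\gamma\sum_jw_j^2/\gamma_j\le\gamma\Gamma/\nu$, that is,
$\int_kw^2/\Omega_k\le N\Gamma$. In addition,
\begin{equation}
\gamma|\Delta_k|\le|{\bf w}\times{\bf\Delta}_k|
=|{\bf w}\times({\bf w}+{\bf\Delta}_k)|\le w\,\Omega_k .
\end{equation}
One more use of the Cauchy--Schwarz inequality proves the claim:
\begin{equation}
\left(\int_k\sigma_k\frac{|\Delta_k|}{|v|}\right)^2
\le\left(\int_k\frac{|v|\gamma w}{\Omega_k^2}\right)^2
\le\sigma\int_k\frac{w^2}{\Omega_k}\le N\Gamma\sigma .
\label{pointbound}
\end{equation}

For both classes of impurities, resonant or pointlike, the result can be put in
terms of normal state quantities. Let $r=\sigma(0)/\sigma_N$, each summed over
directions. On any Fermi surface,
\begin{equation}
r\le\frac{\xi^2}{4\,\ell\,\ell_{\rm tr}} .
\label{lengths}
\end{equation}
Define the mean gap seen by the heat carriers as
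$\Delta_h=\int_k|\sigma_k||\Delta_k|/\sigma$. Suppose that the Fermi speed is
uniform and that $\ell_{\rm tr}\ge\ell$, as for isotropic or forward scattering.
Then
\begin{equation}
\Delta_{\min}\le\Delta_h\le\Gamma/\sqrt r .
\label{gapbound}
\end{equation}

The bound on $\Delta_{\min}$ cannot be lowered for any $0<r<1$. To see this,
take resonant point impurities, for which Eq.~(\ref{point}) reads
${\bf w}=\Gamma\langle\hat{\bf g}\rangle/p$. Take two sheets with equal speeds
and real gaps $\Delta_1\gg m$ and $\Delta_2=-m$, and drop the third components.
For $0<\alpha<\pi/2$, try ${\bf w}=m\cos\alpha\,(\sin\alpha,\cos\alpha)$. Then
$\Omega_2=m\sin\alpha$, and $\hat{\bf g}_2=(\cos\alpha,-\sin\alpha)$ is
perpendicular to ${\bf w}$. We choose the weights of the sheets in the ratio
$N_2/N_1=-\hat{\bf g}_1\cdot\hat{\bf g}_2$, which makes
$\langle\hat{\bf g}\rangle$ parallel to ${\bf w}$. This is an exact solution,
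with $\Gamma=w\sqrt p$. As $\Delta_1\to\infty$ we have $\hat{\bf g}_1\to(0,1)$,
$N_2/N_1\to\sin\alpha$ and $\sqrt p\to\cos\alpha/(1+\sin\alpha)$. Therefore
\begin{equation}
\Gamma\to m(1-\sin\alpha),\qquad
r=\Gamma\langle\gamma^2/\Omega^3\rangle\to(1-\sin\alpha)^2 ,
\end{equation}
and $\Gamma/\sqrt r\to m=\Delta_{\min}$. The same example shows that the
constant in Eq.~(\ref{ceiling}) is optimal for $M=1$. Taking $M$ uncoupled
copies of the two sheets shows it for every $M$.

Nor can $Mn_i/\pi$ be replaced by $N\Gamma$ for all impurities. Consider purely
interband Born scattering between two sheets of equal weight and speed, so that
${\bf w}_1=\Gamma\hat{\bf g}_2$ and ${\bf w}_2=\Gamma\hat{\bf g}_1$, where the
index now labels the sheet. If $\Delta_2=-\Gamma\Delta_1/\Omega_1$ with
$\Omega_1=(\Gamma^2+\Delta_1^2)^{1/2}$, these equations are solved by
$\hat{\bf g}_2=(1,0)$ and $\Omega_2=\Gamma^2/\Omega_1$. Then
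$r\ge\Omega_1/2\Gamma$ grows without limit as $\Delta_1\to\infty$, while
$\Delta_{\min}\to\Gamma$. The general bound must therefore involve more than the
scattering rate.

We can now return to UPd$_2$Al$_3$. Reference~\cite{Chiao} gives
$\kappa_0/T=0.6$--$0.8$~mW\,K$^{-2}$cm$^{-1}$ and
$\rho_0=3.8~\mu\Omega$\,cm. The latter corresponds to
$\kappa_N/T=6.4$~mW\,K$^{-2}$cm$^{-1}$. We keep the isotropic normal state and
the rate $\Gamma=0.3T_c$ used there. An untextured polycrystal conducts no
better than the mean of its principal conductivities, so $r\ge0.093$.
Equation~(\ref{gapbound}) then gives
\begin{equation}
\Delta_{\min}\le\Delta_h<0.99\,k_BT_c .
\end{equation}
Conversely, a gap that is everywhere at least the BCS value $1.76\,k_BT_c$
allows at most $r=0.03$, or $0.19$~mW\,K$^{-2}$cm$^{-1}$. This excludes
sign-changing and chiral gaps of that size. It also excludes a conventional gap
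of that size made gapless by magnetic point defects, a natural alternative in a
material with large uranium moments. The argument does not need the gap to
average to zero. This matters because $\cos k_zc$ belongs to the identity
representation, so symmetry does not remove its anomalous self-energy.

If the Fermi speed varies, the bound for point impurities holds with $\Gamma$
replaced by $\Gamma v_{\max}/v_{\rm rms}$. The exclusion survives as long as
this product is below $0.53T_c$.

One intercept cannot, however, establish a node. Take resonant point impurities
and gaps $\pm0.2\sqrt7\,T_c\approx\pm0.53T_c$ and
$\pm0.6\sqrt{15}\,T_c\approx\pm2.3T_c$, on four sheets of equal weight and
speed. For $A=0$ and $\gamma=0.6T_c$, the values of $\gamma/\Omega$ are $3/4$
and $1/4$. Hence $\nu=1/2$, $\Gamma=\gamma\nu=0.3T_c$ and
$r=\nu\langle\gamma^3/\Omega^3\rangle=7/64$. This nodeless state has
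$\kappa_0/T=0.70$~mW\,K$^{-2}$cm$^{-1}$, in the middle of the measured range.

The dependence on purity does separate the two cases. Suppose that $\kappa_0/T$
tends to a nonzero limit as $n_i\to0$, with $M$ bounded. Then
Eq.~(\ref{ceiling}) forces $\Delta_{\min}$ to vanish at least as fast as
$n_i^{1/2}$. This is a converse to the universal limit of
Refs.~\cite{Lee,Graf,Durst}, and it holds for impurities of any shape and
strength.

The same test applies to the other U-based superconductors discussed in
Ref.~\cite{Chiao}, under the conditions of Eq.~(\ref{gapbound}). In
URu$_2$Si$_2$, where $r\approx0.3$, a gap nowhere below the BCS value would
require $\Gamma\ge0.96T_c$. In UPt$_3$, with $\Gamma=0.1$--$0.2T_c$, such a gap
would allow only $r=0.3$--$1.3\%$. Because the bound is one-sided, the absence
of a visible intercept in those crystals places no constraint on their gap.

In conclusion, unitarity limits the heat that each scattering channel can carry
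below the gap, and this turns a residual linear term into an optimal upper bound
on the minimum gap. The result is exact within the theory normally used to
interpret such data. That theory omits localization, inelastic scattering and
the dynamics of impurity spins, and we have not treated nonunitary triplet
states. For UPd$_2$Al$_3$, with the normal state parameters of
Ref.~\cite{Chiao}, the residual heat is carried by quasiparticles whose mean gap
is below $k_BT_c$, whatever the shape of the gap function.

\end{document}
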